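\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pos}{\operatorname{pos}}

\title{Linear transformations between $(d+3)$-colorings of chordal graphs,
and almost linear ones in degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many single-vertex recolorings are needed to turn one $k$-coloring of a
$d$-degenerate graph into another? Bousquet and Bartier showed that
$f(\Delta)\cdot n$ steps suffice if the graph is chordal, has maximum degree
$\Delta$, and $k\ge d+4$. We prove that $f(d)\cdot n$ steps suffice for every
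chordal graph as soon as $k\ge d+3$, and that the same holds for graphs of
treewidth $d$. The bound on $k$ is optimal.

For arbitrary $d$-degenerate graphs, we prove that $n^{1+o(1)}$ steps suffice
when $k\ge d+\sqrt{2d}+3$. In particular, Cereceda's quadratic bound holds in
this range. It was previously known for $k\ge\frac32(d+1)$.
\end{abstract}

\section{Introduction}

In a reconfiguration problem, one solution of a combinatorial problem has to be
changed into another by small steps, each of which produces a solution. One first
asks whether this is always possible, and then how many steps it takes. The
surveys~\cite{Heuvel,Nishimura} describe the area. This paper is about the second
question for graph colorings.

\paragraph*{Graph recoloring.}
We write $n$ for the number of vertices of a graph $G$, $\omega(G)$ for its clique
number, and $[k]$ for $\{1,\ldots,k\}$. All colorings are proper. The graph
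$\G(G,k)$ has the $k$-colorings of $G$ as vertices, two of them being adjacent
when they differ at a single vertex. A \emph{transformation} is a walk in
$\G(G,k)$. It has \emph{cost} $m$ if no vertex is recolored more than $m$ times,
in which case its length is at most $mn$.

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has
at most $d$ earlier neighbors. For such a graph, $\G(G,k)$ is connected whenever
$k\ge d+2$~\cite{CHJ,Dyer}. Two conjectures predict its diameter.

\begin{conjecture}[Cereceda~\cite{Cereceda}]\label{conj:quad}
If $G$ is $d$-degenerate and $k\ge d+2$, then $\G(G,k)$ has diameter $O_d(n^2)$.
\end{conjecture}

\begin{conjecture}[Bartier et al.~\cite{BBFHMP}]\label{conj:lin}
If $G$ is $d$-degenerate and $k\ge d+3$, then $\G(G,k)$ has diameter $O_d(n)$.
\end{conjecture}

Bousquet and Heinrich~\cite{BH} proved the bounds $O_d(n^{d+1})$ for $k\ge d+2$,
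$O_\varepsilon(n^{\lceil 1/\varepsilon\rceil})$ for $k\ge(1+\varepsilon)(d+2)$,
and $O(n^2)$ for $k\ge\frac32(d+1)$. Bousquet and Perarnau~\cite{BP} proved that
cost $d+1$ is enough when $k\ge 2d+2$.

A graph is \emph{chordal} if all its induced cycles are triangles. Its degeneracy
is then $\omega(G)-1$, and its chromatic number is $\omega(G)$.
Conjecture~\ref{conj:quad} holds for chordal graphs, and for every $d\ge1$ some
$d$-degenerate chordal graphs need a quadratic number of steps when
$k=d+2$~\cite{BJLPP}. Bousquet and Bartier~\cite{BB} obtained the bound
$O(d^4\Delta\cdot n)$ for chordal graphs of maximum degree $\Delta$ when
$k\ge d+4$. They asked whether $f(d)\cdot n$ steps suffice with $d+3$ colors, and
they raised the question of an extension to bounded treewidth. Bartier, Bousquet
and Heinrich~\cite{BBH} settled the case $d=2$. For larger $d$, the best result
without a degree bound that we know of is due to Wang and Lu~\cite{WL}: the
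diameter is linear for $k\ge 2d+1$, both for chordal graphs and for graphs of
treewidth $d$.

\paragraph*{Our results.}
We first prove Conjecture~\ref{conj:lin} for chordal graphs.

\begin{theorem}\label{thm:chordal}
Let $G$ be a $d$-degenerate chordal graph of maximum degree at most $\Delta$,
where $\Delta\ge1$, and let $k\ge d+3$. Any two $k$-colorings of $G$ are joined by
a transformation of cost
\[
\min\Bigl\{\bigl(20(d+1)^3\bigr)^{d+1},\ 80(d+1)^3\Delta\Bigr\}.
\]
In particular $\G(G,k)$ has diameter $O_d(n)$. For fixed $d$, a transformation of
length $O_d(n)$ can be computed in linear time.
\end{theorem}

The first term does not involve $\Delta$, and the second improves the bound
$O(d^4\Delta)$ of~\cite{BB}. By~\cite{BJLPP}, the condition $k\ge d+3$ cannot be
weakened, here or in the following consequence.

\begin{corollary}\label{cor:tw}
If $G$ has treewidth at most $d$ and $k\ge d+3$, then any two $k$-colorings of $G$
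are joined by a transformation of cost $(d+2)^{O(d+1)}$.
\end{corollary}

Our second theorem assumes nothing but degeneracy.

\begin{theorem}\label{thm:deg}
Let $G$ be a $d$-degenerate graph with $n\ge2$, and let $k\ge d+\sqrt{2d}+3$. Any
two $k$-colorings of $G$ are joined by a transformation of cost
$2^{O_d(\sqrt{\log n})}$. In particular, for fixed $d$, the diameter of $\G(G,k)$
is at most $n^{1+o(1)}$.
\end{theorem}

Thus Conjecture~\ref{conj:quad} holds with $d+O(\sqrt d)$ colors, and for large
$d$ the exponent $\lceil1/\varepsilon\rceil$ of~\cite{BH} drops to $1+o(1)$. We
prove the theorem in a stronger form, for list colorings
(Theorem~\ref{thm:list}).

We do not settle either conjecture for all degenerate graphs:
Theorem~\ref{thm:deg} needs about $\sqrt{2d}$ additional colors, and its bound is
not quite linear. Two natural next steps are the following.

\begin{question}
Is there an absolute constant $C$ such that, for each fixed $d$, the diameter of
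$\G(G,d+C)$ is at most $n^{1+o(1)}$ for every $d$-degenerate graph $G$?
\end{question}

\begin{question}
Can the cost in Theorem~\ref{thm:chordal} be bounded by a polynomial in $d$ alone?
\end{question}

\paragraph*{Proof outline.}
For Theorem~\ref{thm:chordal}, we keep from~\cite{BB} the idea of a moving buffer
that separates the finished part of the graph from the untouched part. Our buffer
consists of $O(d^2)$ layers of a breadth-first search, so that a vertex stays in it
for a time independent of $\Delta$. Its coloring is copied from a coloring of a
power of a path, where $d+3$ colors leave enough room to absorb any change at the
front. The layer that enters the buffer has a smaller clique number and is
recolored by induction. The facts about these layers that we use are standard, see
for instance~\cite{DMW}. Corollary~\ref{cor:tw} follows by the identification
argument of~\cite{Feghali,BBH}.

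For Theorem~\ref{thm:deg}, we start from the method of Bousquet and
Heinrich~\cite{BH}, in the layered form used in~\cite{FeghaliMad,ZL}. It removes a
set of colors one layer at a time, and each layer requires a recursive call on all
the layers already treated. This loses a factor $n$ at each level of the
recursion. We confine these calls by \emph{walls}, which forbid color $c$ at the
$c$-th of a range of distances from the current layer. Similar uses of distance
layers occur in precoloring extension~\cite{AM}. The walls are attached to nested
intervals of time, as is usual in offline dynamic algorithms, and each vertex then
takes part in only $n^{o(1)}$ calls. A level of the recursion removes about $s=k-d$
colors and uses up one of the $s$ spare colors, so about $s^2/2$ colors can be
handled in total.

\section{Pieces, patterns and layered graphs}\label{sec:def}

\subsection{Chordal graphs and pieces}\label{ssec:pieces}

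Whenever we deal with chordal graphs, $\omega\ge1$ and $k\ge\omega+2$ are fixed.
For a vertex set $C$, we let $N(C)$ be the set of vertices outside $C$ with a
neighbor in $C$. The first two observations are well known.

\begin{observation}\label{obs:clique}
Two $k$-colorings of a clique of size $\omega$ are joined by a transformation of
cost $2$ that fixes every vertex on which they agree.
\end{observation}
\begin{proof}
Give a vertex its target color whenever that color is unused. If this is
impossible, the target coloring permutes the colors of the wrongly colored
vertices. Move one of them to an unused color. All the vertices of its cycle can
then receive their target colors in turn.
\end{proof}

\begin{observation}\label{obs:apex}
In a chordal graph, let $A$ be a nonempty connected set and let $K\subseteq N(A)$
be a clique. Then some vertex of $A$ is adjacent to all of $K$.
\end{observation}
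\begin{proof}
Take $a\in A$ with the most neighbors in $K$, and suppose that $w\in K$ is not one
of them. Let $P$ be a shortest path in $A$ from $a$ to a neighbor $a'$ of $w$.
Every neighbor $y\in K$ of $a$ is adjacent to $a'$, since otherwise $y$, $w$ and
the part of $P$ starting at the last neighbor of $y$ induce a cycle of length at
least $4$. So $a'$ has more neighbors in $K$ than $a$, a contradiction.
\end{proof}

A \emph{pair} $(G,K)$ consists of a chordal graph $G$ with $\omega(G)\le\omega$
and a possibly empty clique $K$ of $G$. Its \emph{rank} is $\omega(G-K)$. It is
\emph{dominated} if every vertex of $G-K$ has a neighbor in $K$. It has
\emph{cost} $m$ if any two $k$-colorings that agree on $K$ are joined by a
transformation of cost $m$ that fixes $K$.

Suppose that $G-K$ is connected and contains a vertex $r$ adjacent to all of $K$.
Let $D_i$ be the set of vertices at distance $i$ from $r$ in $G-K$, with
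$D_{-1}=\emptyset$. For $i\ge-1$, an \emph{$i$-piece} is the vertex set of a
component of $G[D_{i+1}\cup D_{i+2}\cup\cdots]$.

\begin{observation}\label{obs:piece}
If $C$ is an $i$-piece, then $N(C)$ is a clique contained in $D_i\cup K$. If
$i\ge0$, then every clique in $D_{i+1}$ has a common neighbor in $D_i$.
\end{observation}
\begin{proof}
The inclusion is clear, and for $i\le0$ it places $N(C)$ in the clique
$K\cup\{r\}$. Let $i\ge1$. Every vertex of $N(C)$ has a neighbor in the connected
set $A=D_0\cup\cdots\cup D_{i-1}$, and no edge joins $A$ to $C$. If two vertices of
$N(C)$ were nonadjacent, shortest paths between them through $A$ and through $C$
would form an induced cycle of length at least $4$. For the last assertion, apply
Observation~\ref{obs:apex} to $D_0\cup\cdots\cup D_i$.
\end{proof}

\subsection{Patterns}\label{ssec:patterns}

Fix an integer $i$ and a set $J\subseteq[\omega]$. The \emph{positions} are the
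integers $x\ge i$, and two positions $x\neq y$ are adjacent if $|x-y|<\omega$. The
\emph{window} is the clique $I=\{i,\ldots,i+\omega-1\}$. Let $\bar x\in[\omega]$ be
the residue of $x$ modulo $\omega$. A position $x$ is \emph{pinned} if
\[
\bar x\in J\qquad\text{or}\qquad x\ge i+2\omega\bar x .
\]
An \emph{$(i,J)$-pattern} is a $k$-coloring $\sigma$ of the positions such that
$\sigma(x)=\bar x$ for every pinned $x$.

\begin{observation}\label{obs:pattern}
All positions $x\ge i+2\omega^2$ are pinned. In an $(i,J)$-pattern, a color
$b\in J$ appears only on positions of residue $b$. If $J'\subseteq J$, the
restriction of an $(i,J)$-pattern to the positions $x\ge i+1$ is an
$(i+1,J')$-pattern.
\end{observation}
\begin{proof}
The first and last assertions follow from the definition. The second holds
because every position has a neighbor of each residue other than its own.
\end{proof}

\subsection{Layered graphs and lists}\label{ssec:layered}

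An \emph{$\ell$-layered graph} is a graph with a partition $V_0,\ldots,V_{\ell-1}$
into possibly empty independent sets. If $u\in V_i$ and $v\in V_j$ are adjacent and
$i<j$, then $u$ is a \emph{parent} of $v$ and $v$ is a \emph{child} of $u$. We
direct each edge from parent to child. A list assignment $L$ has \emph{surplus}
$s$ if every vertex $v$ has at most $|L(v)|-s$ parents. Transformations between
$L$-colorings are required to go through $L$-colorings. For $s\ge2$, put
\[
\kappa_s=s+\binom{s-2}{2},
\]
so that $\kappa_2=2$ and $\kappa_s=\kappa_{s-1}+s-2$. Let $M_s(\ell)$ be the least
$M\ge2$ with the following property: in every $\ell$-layered graph with lists
$L(v)\subseteq[\kappa_s]$ of surplus $s$, any two $L$-colorings are joined by a
transformation of cost $M$. When $s\ge3$ is given, a color is \emph{low} if it is
at most $\kappa_{s-1}$, and \emph{high} otherwise. Thus $[\kappa_s]$ contains $s-2$
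high colors. A coloring is \emph{low} if it uses only low colors.

\section{Algorithm outline}\label{sec:outline}

We now state five lemmas and deduce our results from them. The lemmas are proved
in Sections~\ref{sec:pattern} to~\ref{sec:sweep}. The first three concern chordal
graphs.

\begin{lemma}\label{lem:pattern}
Fix $i$ and $J$. The following hold, with all transformations going through
$(i,J)$-patterns.
\begin{enumerate}
\item[(a)] Every $k$-coloring of $I$ that gives color $\bar x$ to each pinned
$x\in I$ extends to a pattern.
\item[(b)] If $\sigma$ is a pattern, $x\in I$ is not pinned and
$b\in[k]\setminus\sigma(I)$, then a transformation of cost $1$ from $\sigma$
recolors $x$ with $b$ and fixes the rest of $I$.
\item[(c)] Any two patterns are joined by a transformation of cost $3\omega^2$ that
fixes the positions of $I$ on which they agree.
\end{enumerate}
\end{lemma}
\begin{proof}[Outline of the proof]
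The residues become pinned one at a time, so an unpinned position always has two
colors to choose from. A change of color is then passed to the right until it dies
out. See Section~\ref{sec:pattern}.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{lemma}\label{lem:step}
Let $(G,K)$ be a pair of rank at most $j$, where $j\ge2$, and let $m\ge\omega$.
Assume that every dominated pair $(H,S)$ of rank at most $j-1$, with $H$ an induced
subgraph of $G$, has cost $m$. Then $(G,K)$ has cost $20\omega^3m$.
\end{lemma}
\begin{proof}[Outline of the proof]
We treat the sets $D_i$ in decreasing order of $i$. Each treated piece copies a
pattern, which lets it follow the recolorings of its neighbors. See
Section~\ref{sec:step}.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{lemma}\label{lem:dom}
A dominated pair $(H,S)$ in which $H$ has maximum degree at most $\Delta$ has cost
$4\Delta$.
\end{lemma}

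The other two lemmas concern an $\ell$-layered graph $G$ with lists
$L(v)\subseteq[\kappa_s]$, where $s\ge3$. The first is the argument on full colors
of~\cite{BH}.

\begin{lemma}\label{lem:low}
If $L$ has surplus $s-1$, then any two low $L$-colorings are joined by a
transformation of cost $M_{s-1}(\ell)$.
\end{lemma}

\begin{lemma}\label{lem:sweep}
Suppose that $L$ has surplus $s$ and that $\ell=2^{h^2}$ for an integer $h\ge1$.
Put $\Lambda=h\,2^h\kappa_s^{\,h\kappa_{s-1}}$. Every $L$-coloring is joined to a
low one by a transformation of cost $1+\Lambda M_{s-1}(\ell)$.
\end{lemma}
\begin{proof}[Outline of the proof]
We define one greedy coloring for each layer. Because of the walls, consecutive
colorings differ only on a set to which Lemma~\ref{lem:low} applies, and each
vertex lies in at most $\Lambda$ of these sets. See Section~\ref{sec:sweep}.
\renewcommand{\qedsymbol}{}
\end{proof}

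\begin{proof}[Proof of Theorem~\ref{thm:chordal}]
Take $\omega=\omega(G)\le d+1$. A pair of rank at most $1$ has cost $1$, since the
vertices outside the clique can be given their target colors one by one. By
Lemma~\ref{lem:step} and induction, a pair of rank at most $j$ has cost
$\omega(20\omega^3)^{j-1}$. The pair $(G,\emptyset)$ has rank $\omega$, which gives
the first bound. For the second, apply Lemma~\ref{lem:step} once with
$m=4\Delta\ge\omega$, using Lemma~\ref{lem:dom}. The running time is checked at the
end of Section~\ref{sec:step}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tw}]
Put $f(d)=(20(d+1)^3)^{d+1}$. Fix a tree decomposition of width at most $d$, and let
$\alpha$ be a $k$-coloring. Repeatedly identify two vertices that share a bag and
have the same color, and then turn every bag into a clique. The result is a chordal
graph $H$ with $\omega(H)\le d+1$, on which $\alpha$ is still proper. By
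Theorem~\ref{thm:chordal}, we can reach a coloring of $H$ with colors in $[d+1]$ at
cost $f(d)$. Each vertex of $H$ stands for an independent set of $G$, so this
transformation can be copied in $G$ at the same cost.

It remains to join two colorings of $G$ with colors in $[d+1]$. The case $d=0$ is
trivial, so let $d\ge1$. Take a $(d+1)$-coloring of the chordal graph obtained from
$G$ by turning the bags into cliques, and let $X$ be one of its color classes. Then
$X$ meets every bag of size $d+1$, so $G-X$ has treewidth at most $d-1$. Recolor
$X$ with $k$, transform $G-X$ by induction using the colors of $[k-1]$, and give $X$
its target colors. The total cost satisfies $g(d)\le 2f(d)+g(d-1)+2$, and the bound
follows.
\end{proof}

\begin{theorem}\label{thm:list}
For all $s\ge2$ and $\ell\ge2$, we have $M_s(\ell)\le 2^{O_s(\sqrt{\log\ell})}$.
\end{theorem}
\begin{proof}
Let $h=\lceil\sqrt{\log_2\ell}\,\rceil$. After adding empty layers, we may assume
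that $\ell=2^{h^2}$. If $s=2$, no vertex has a parent, so $M_2(\ell)=2$. Let
$s\ge3$. Apply Lemma~\ref{lem:sweep} to both colorings, and join the two resulting
low colorings by Lemma~\ref{lem:low}. This gives
\[
M_s(\ell)\le 2\bigl(1+\Lambda M_{s-1}(\ell)\bigr)+M_{s-1}(\ell)
\le 4\Lambda M_{s-1}(\ell).
\]
Since $\Lambda=2^{O_s(h)}$, the result follows by induction on $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
If $k\ge2d+2$, cost $d+1$ is enough by~\cite{BP}. So we may assume that $s=k-d$ is
at most $d+1$. Since $s\ge\sqrt{2d}+3$, we have $(s-2)(s-3)\ge2d$, that is,
$k\le\kappa_s$. Put each vertex in its own layer, following a degeneracy ordering.
The lists $L(v)=[k]$ have surplus $s$, and Theorem~\ref{thm:list} applies with
$\ell=n$.
\end{proof}

Theorem~\ref{thm:list} gives more when few layers suffice. A graph of maximum
average degree at most $d+1-\varepsilon$ has $O_{d,\varepsilon}(\log n)$ layers in
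which each vertex has at most $d$ parents~\cite{FeghaliMad,ZL}. For fixed $d$,
$\varepsilon$ and $k\ge d+\sqrt{2d}+3$, the diameter of $\G(G,k)$ is therefore at
most $n(\log n)^{o(1)}$. The bound of Zheng and Lu~\cite{ZL} in this setting is
$O\bigl(n(\log n)^{\lfloor d/(k-d-1)\rfloor}\bigr)$.

\section{Proof of Lemma~\ref{lem:pattern}}\label{sec:pattern}

Let $x$ be an unpinned position. If $x\in I$, a color is \emph{legal} for $x$ when
it does not appear on $I\setminus\{x\}$. If $x\notin I$, a color is \emph{legal}
when it appears neither on the $\omega-1$ positions preceding $x$ nor on a pinned
neighbor of $x$. We need two facts.

First, a legal color never appears on a pinned neighbor. For $x\in I$, this is
because pinned positions with residue outside $J$ are at least $i+2\omega$, and so
are not adjacent to $x$, while every color of $J$ appears on $I\setminus\{x\}$.

Second, an unpinned position $x\notin I$ has at least two legal colors. Indeed, let
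$y>x$ be a pinned neighbor. Then $y-\omega$ is one of the $\omega-1$ positions
preceding $x$. Either $y-\omega$ is pinned and has the same color as $y$, or
$\bar y\notin J$ and $y$ is the first pinned position of its residue. The first
pinned positions of two residues outside $J$ are more than $\omega$ apart, so the
second case occurs for at most one $y$. Hence at most $\omega\le k-2$ colors are
illegal.

Part (a) follows: color the pinned positions, and then give legal colors to the
remaining positions outside $I$ from left to right.

We now describe an operation that we call a \emph{push}. Let $\sigma$ be a pattern,
$x_0$ an unpinned position, and $b_0\ne\sigma(x_0)$ a color legal for $x_0$. Suppose
that $x_t$ and $b_t$ are defined. If no neighbor of $x_t$ has color $b_t$ in
$\sigma$, stop. Otherwise such a neighbor is unpinned, outside $I$ and to the right
of $x_t$. It is unique, since the neighbors to the right of $x_t$ form a clique.
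Call it $x_{t+1}$, and choose a color $b_{t+1}\ne b_t$ that is legal for it in
$\sigma$. Only finitely many positions are unpinned, so the process stops at some
$x_e$. Recolor $x_e,\ldots,x_0$, in this order, with $b_e,\ldots,b_0$.

Let us check that no neighbor of $x_t$ has color $b_t$ when $x_t$ is recolored. The
only neighbor that may have had this color in $\sigma$ is $x_{t+1}$, which has
already received another one. Suppose that a neighbor $x_u$ has received the color
$b_u=b_t$. Then $u\ge t+2$, and $x_{t+1}$ lies strictly between $x_t$ and $x_u$. So
$x_{t+1}$ is one of the $\omega-1$ positions preceding $x_u$, and
$\sigma(x_{t+1})=b_u$. This contradicts the legality of $b_u$.

A push thus has cost $1$, gives color $b_0$ to $x_0$, and otherwise changes only
positions that are outside $I$ and to the right of $x_0$. This proves (b).

For (c), let $\tau$ be the target pattern. By Observation~\ref{obs:clique}, at most
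$2\omega$ pushes make the current pattern agree with $\tau$ on $I$, without changing
the positions of $I$ where they already agree. Then consider the unpinned positions
$x\notin I$ from left to right. When $x$ is reached, $\tau(x)$ is legal for it, so
at most one push gives it this color. There are at most $2\omega^2-\omega$ such
positions, and hence at most $3\omega^2$ pushes in all. \qed

\section{Proof of Lemma~\ref{lem:step}}\label{sec:step}

The components of $G-K$ can be treated separately, and vertices of $K$ with no
neighbor in a component play no role for it. So we may assume that $G-K$ is
connected and, by Observation~\ref{obs:apex}, that it has a vertex $r$ adjacent to
all of $K$. Define the sets $D_i$ and the pieces as in Section~\ref{ssec:pieces}.

Let $\alpha$ and $\beta$ agree on $K$. Since $G$ is $\omega$-colorable and $K$ is a
clique, some coloring $\gamma$ with at most $\omega$ colors agrees with them on $K$.
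Rename the colors so that $\gamma$ takes its values in $[\omega]$. By symmetry, it
suffices to transform $\alpha$ into $\gamma$ at cost $10\omega^3m$, with $K$ fixed.

\paragraph*{Positions.}
For $v\in D_i$, let $\pos(v)$ be the integer of $\{i,\ldots,i+\omega-1\}$ with
residue $\gamma(v)$. If $uv$ is an edge of $G-K$, then $\pos(u)$ and $\pos(v)$
differ by at most $\omega$ and have distinct residues. They are therefore adjacent.

For an $i$-piece $C$, put $J_C=\gamma(N(C)\cap K)$. An $(i,J_C)$-pattern $\sigma$
\emph{fits} $C$ if every $v\in N(C)\setminus K$ currently has color
$\sigma(\pos(v))$. In that case, giving each $v\in C$ the color $\sigma(\pos(v))$
properly colors $G[C\cup N(C)]$. For edges with no end in $K$, this follows from the
previous paragraph. For an edge $vw$ with $v\in C$ and $w\in K$, it follows from
Observation~\ref{obs:pattern}, as $\gamma(w)\in J_C$ and $\gamma(v)\ne\gamma(w)$. If
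$\sigma$ fits $C$ and $C$ is colored in this way, we say that $C$ \emph{copies}
$\sigma$.

By Observation~\ref{obs:piece}, $N(C)$ is a clique. So the vertices of
$N(C)\setminus K$ have distinct positions, all unpinned and in the window, and their
colors are distinct and outside $J_C$. By Lemma~\ref{lem:pattern}(a), some pattern
fits $C$.

\paragraph*{Following a recoloring.}
Suppose that $C$ copies $\sigma$. If $\sigma$ is changed at a position $y$ that is
not the position of a vertex of $N(C)\setminus K$, then $C$ can copy the change: the
vertices of $C$ with position $y$ are independent, and we recolor them one by one.

Suppose now that we want to recolor $u\in N(C)\setminus K$ with a color $b$ that is
absent from $N(C)$. If a position $y$ of the window has color $b$, then $y$ is
neither pinned nor the position of a vertex of $N(C)\setminus K$. We move $y$ to a
color absent from the window by Lemma~\ref{lem:pattern}(b). Whether or not this was
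needed, we then use Lemma~\ref{lem:pattern}(b) to give color $b$ to $\pos(u)$, and we
copy all these changes in $C$. The vertices of $C$ with position $\pos(u)$ are not
adjacent to $u$, so they can receive color $b$ before $u$ does. Now no neighbor of
$u$ in $C$ has color $b$, and once $u$ is recolored, $C$ copies a pattern again. We
say that $C$ \emph{follows} the recoloring of $u$. This has cost $2$ in $C$.

\paragraph*{The stages.}
We perform stages in decreasing order of $i$, down to $i=-1$. At the end of stage
$i$, the vertices of $K\cup D_0\cup\cdots\cup D_i$ still have their colors from
$\alpha$, and every $i$-piece copies a pattern. This holds initially when $i$ is so
large that there is no $i$-piece.

In stage $i$, we treat each $i$-piece $C$ in turn. Let $Q=C\cap D_{i+1}$. The
components of $C\setminus Q$ are $(i+1)$-pieces, which we call the \emph{subpieces}
of $C$. Choose a pattern $\tau$ that fits $C$. For $i=-1$ we have $N(C)=K$, and we
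choose $\tau(x)=\bar x$ for all $x$. We proceed in two steps.

\begin{enumerate}
\item Transform the coloring of $G[Q\cup N(C)]$ at cost $m$, with $N(C)$ fixed, so
that each $v\in Q$ gets color $\tau(\pos(v))$. For $i=-1$ we have $Q=\{r\}$, and this
takes at most one recoloring. For $i\ge0$, the pair $(G[Q\cup N(C)],N(C))$ is
dominated and has rank at most $j-1$ by Observation~\ref{obs:piece}, so the
hypothesis of the lemma applies. Each recoloring of a vertex $u\in Q$ is followed by
every subpiece $C'$ with $u\in N(C')$, which makes it valid in $G$.
\item Let $C'$ be a subpiece. Since $J_{C'}\subseteq J_C$, the restriction $\tau'$ of
$\tau$ to the positions $x\ge i+1$ is an $(i+1,J_{C'})$-pattern. After step~1 it fits
$C'$, because $N(C')\setminus K\subseteq Q$. So it agrees with the pattern copied by
$C'$ on the positions of $N(C')\setminus K$. Transform the latter pattern into
$\tau'$ by Lemma~\ref{lem:pattern}(c), and copy the changes in $C'$.
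\end{enumerate}
After these steps, $C$ copies $\tau$. After stage $-1$, the coloring is $\gamma$.

\paragraph*{The cost.}
Let $v\in D_\lambda$. It is recolored at most $m$ times in stage $\lambda-1$, and
never in an earlier stage. In a stage $i$ with $i+1<\lambda$, it belongs to a
subpiece $C'$ and can be recolored only if its position is unpinned. This requires
$\lambda\le\pos(v)<i+1+2\omega^2$, which holds for at most $2\omega^2-1$ such stages.
In each of them, $C'$ follows at most $\omega m$ recolorings, so $v$ is recolored at
most $2\omega m+3\omega^2\le5\omega m$ times. The total is at most
$m+(2\omega^2-1)\cdot5\omega m\le10\omega^3m$. \qed

\paragraph*{Running time.}
Let $\omega$ be fixed. The vertex $r$, the coloring $\gamma$ and the sets $D_i$ are
found in linear time. Each set $Q$ is connected, because every subpiece attaches to a
clique. The pieces thus correspond to the components of the graphs $G[D_i]$, and
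their neighborhoods are computed in linear time in decreasing order of $i$. For each
piece we store its pattern on the first $2\omega^2$ positions, together with the
vertices of the piece at each of these positions. Every vertex is stored a bounded
number of times, and every piece performs a bounded number of pushes. Finally, the
sets $Q$ partition $G-K$, so the recursive calls in step~1 have total size
$O_\omega(n)$. The recursion has depth at most $\omega$, so the running time is
$O_\omega(n)$.

\section{Proof of Lemma~\ref{lem:dom}}\label{sec:dom}

Fix a coloring $\gamma$ of $H$ with colors in $[\omega]$, and let $\alpha$ be any
$k$-coloring. For a nonempty connected set $C$ of vertices of $H-S$, put
$\eta(C)=\max_{w\in S}|N(w)\cap C|$. Since the pair is dominated,
$1\le\eta(C)\le\Delta$. We prove the following by induction on $|C|$: if $N(C)$ is a
clique and $\pi:[\omega]\to[k]$ is an injection with $\pi\circ\gamma=\alpha$ on
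$N(C)$, then $C$ can be recolored from $\alpha$ to $\pi\circ\gamma$ at cost
$2\eta(C)$, all other vertices being fixed.

By Observation~\ref{obs:apex}, some $r\in C$ is adjacent to all of $N(C)$. Choose an
injection $\pi'$ with $\pi'\circ\gamma=\alpha$ on the clique $N(C)\cup\{r\}$. Let
$C'$ be a component of $C\setminus\{r\}$. Then $N(C')\subseteq N(C)\cup\{r\}$. Also
$\eta(C')\le\eta(C)-1$, because every vertex of $S$ with a neighbor in $C'$ is
adjacent to $r$. By induction we recolor each such $C'$ to $\pi'\circ\gamma$. Now
$C\cup N(C)$ is colored by $\pi'\circ\gamma$. View $\pi'$ and $\pi$ as colorings of a
clique on $[\omega]$. They agree on $\gamma(N(C))$, so the transformation of
Observation~\ref{obs:clique} can be copied on the color classes of $\gamma$ in $C$.
This adds $2$ to the cost and completes the induction.

Given two colorings that agree on $S$, choose $\pi$ so that $\pi\circ\gamma$ agrees
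with them on $S$. Applying the statement to each component of $H-S$ joins each of
them to $\pi\circ\gamma$ at cost $2\Delta$. \qed

\section{Proof of Lemma~\ref{lem:low}}\label{sec:low}

We build a partial coloring $\zeta$ by going through the layers in increasing order.
If $L(v)$ contains a high color that $\zeta$ does not use on a parent of $v$, we let
$\zeta(v)$ be such a color. Let $U$ be the domain of $\zeta$. If $v\notin U$, then
$v$ has at least as many parents in $U$ as there are high colors in $L(v)$. Hence the
lists $L(v)\cap[\kappa_{s-1}]$ have surplus $s-1$ in $G-U$.

Starting from the first low coloring, recolor $U$ according to $\zeta$. Then
transform the coloring of $G-U$ into the second one at cost $M_{s-1}(\ell)$, using
only low colors. Finally give the vertices of $U$ their target colors. All these
steps are proper, and each vertex of $U$ is recolored twice. \qed

\section{Proof of Lemma~\ref{lem:sweep}}\label{sec:sweep}

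Let $\alpha$ be the given $L$-coloring, and put $q=\kappa_{s-1}$, so that the low
colors are $1,\ldots,q$. We call the indices $0,\ldots,\ell-1$ \emph{times}, and we
write $V_{<t}$ and $V_{>t}$ for the unions of the layers with index smaller and
larger than $t$.

\paragraph*{Walls.}
For each $a\in[h]$, cut the set of times into consecutive \emph{intervals of level
$a$}, each of length $2^{ha}$. Intervals of different levels are nested or disjoint,
and there is a single interval of level $h$. For an interval $W$ of level $a$, let
$f_W(v)$ be the length of a shortest directed path from $\bigcup_{t\in W}V_t$ to $v$,
or $\infty$ if there is none. Put
\[
g_W(v)=f_W(v)-(a-1)q .
\]
If $u$ is a parent of $v$, then
\begin{equation}\label{eq:lip}
g_W(v)\le g_W(u)+1 .
\end{equation}
If $W'\subsetneq W$ are intervals, then $f_{W'}\ge f_W$ and $W'$ has a smaller level,
so
\begin{equation}\label{eq:nest}
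g_{W'}(v)\ge g_W(v)+q .
\end{equation}
A color $c\in[q]$ is \emph{banned} for $v$ at time $t$ if $g_W(v)=c$ for some
interval $W$ containing $t$. By~\eqref{eq:nest}, at most one color is banned for a
given vertex at a given time.

\paragraph*{The intermediate colorings.}
For each time $t$, we define an $L$-coloring $\varphi_t$ layer by layer, in
increasing order. If $v\in V_{<t}$, or if $v\in V_t$ and $\alpha(v)$ is low, then
$\varphi_t(v)=\alpha(v)$. Every other vertex $v$ is colored \emph{greedily}: it
receives the smallest low color of $L(v)$ that is not banned for $v$ at time $t$ and
is not used by $\varphi_t$ on a parent of $v$. Such a color exists, because $L(v)$
contains at most $s-2$ high colors and at most one banned color.

Let $\varphi_t^-$ be obtained from $\varphi_t$ by giving $V_t$ its colors from
$\alpha$. It is proper: a vertex whose color changes receives a high color, its
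children have low colors, and its parents are colored by $\alpha$. Note that
$\varphi_{\ell-1}^-=\alpha$ and that $\varphi_0$ is low. Our transformation goes
through
\[
\varphi_{\ell-1}^-,\ \varphi_{\ell-1},\ \varphi_{\ell-2}^-,\ \varphi_{\ell-2},\
\ldots,\ \varphi_0^-,\ \varphi_0 .
\]
To pass from $\varphi_t^-$ to $\varphi_t$, we recolor each vertex of the independent
set $V_t$ at most once. These steps have total cost $1$.

It remains to pass from $\varphi_{t+1}$ to $\varphi_t^-$. Fix $t\le\ell-2$, let $W$
be the smallest interval containing both $t$ and $t+1$, and write $g=g_W$. If
$g(v)\ge1$, then $v\notin V_t\cup V_{t+1}$, and by~\eqref{eq:nest} no interval
strictly inside $W$ bans a color for $v$. The other intervals that contain one of $t$
and $t+1$ contain both. So if $g(v)\ge1$, the bans for $v$ are the same at times $t$
and $t+1$.

\paragraph*{The change is confined.}
We claim that, for every $c\in[q]$ and every vertex $v$ with $g(v)\ge c$,
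\begin{equation}\label{eq:same}
\varphi_t(v)=c\iff\varphi_{t+1}(v)=c .
\end{equation}
We use induction on $c$ and, for fixed $c$, on the layer of $v$. If $v\in V_{<t}$,
both colorings agree with $\alpha$ at $v$. Otherwise $v\in V_{>t+1}$, and $v$ is
colored greedily in both. If $g(v)=c$, then $c$ is banned for $v$ at both times.
Suppose that $g(v)>c$. In either coloring, $v$ receives $c$ exactly when $c\in L(v)$,
$c$ is not banned, $v$ receives no smaller color, and no parent of $v$ receives $c$.
The first two conditions are the same at both times. So is the third, by induction on
$c$. So is the fourth, by induction on the layer, since every parent $u$ satisfies
$g(u)\ge c$ by~\eqref{eq:lip}. This proves~\eqref{eq:same}.

Define
\[
R_t=\{v\in V_{>t}:\ \varphi_t(v)>g(v)\}.
\]
The colorings $\varphi_{t+1}$ and $\varphi_t^-$ agree outside $R_t$. Indeed, they both
equal $\alpha$ outside $V_{>t}$, and they agree on $V_{>t}\setminus R_t$
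by~\eqref{eq:same}. Both are low on $R_t$.

\paragraph*{The confinement costs one color.}
For $v\in R_t$, let $L'(v)$ be obtained from $L(v)$ by deleting the colors that
$\varphi_t^-$ gives to the neighbors of $v$ outside $R_t$. We claim that $L'$ has
surplus $s-1$ in $G[R_t]$. Deleting the colors of the parents outside $R_t$ does not
reduce the surplus, since these parents are deleted too. It is therefore enough to
prove the following: if a child $w\notin R_t$ of $v$ has a color $c\in L(v)$ with
$c\ne g(v)$, then a parent of $v$ outside $R_t$ has color $c$ as well.

Since $w\in V_{>t}\setminus R_t$, we have $c=\varphi_t(w)\le g(w)$. Equality is
impossible, as $c$ would then be banned for $w$ at time $t$. Hence
$c\le g(w)-1\le g(v)$ by~\eqref{eq:lip}, and so
\[
1\le c<g(v)<\varphi_t(v)\le q .
\]
The color banned for $v$ at time $t$ is thus $g(v)$, which is not $c$. Since the
greedy rule skipped $c$ at $v$, some parent $u$ of $v$ has $\varphi_t(u)=c$.
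By~\eqref{eq:lip}, $g(u)\ge g(v)-1\ge c$. It follows that $u\notin R_t$. It also
follows that $u\notin V_t$, so that $\varphi_t^-(u)=c$. This proves the claim.

Now apply Lemma~\ref{lem:low} to $G[R_t]$ and $L'$. It gives a transformation from
$\varphi_{t+1}$ to $\varphi_t^-$ of cost $M_{s-1}(\ell)$ that recolors only vertices
of $R_t$. It is valid in $G$ by the definition of $L'$.

\paragraph*{The cost.}
Fix a vertex $v$. If $v\in R_t$ and $W$ is the smallest interval containing $t$ and
$t+1$, then $g_W(v)<q$, and so $f_W(v)<hq$. Every vertex has fewer than $\kappa_s$
parents. Hence at most $\kappa_s^{hq}$ vertices reach $v$ by a directed path of length
less than $hq$, and the index of the layer of each of them lies in $h$ intervals. This
leaves at most $h\kappa_s^{hq}$ possibilities for $W$. Each interval is the smallest
one containing $t$ and $t+1$ for exactly $2^h-1$ values of $t$. So $v$ belongs to at
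most $h2^h\kappa_s^{hq}=\Lambda$ of the sets $R_t$, and it is recolored at most
$1+\Lambda M_{s-1}(\ell)$ times. \qed

\begin{thebibliography}{99}

\bibitem{AM}
M.~O. Albertson and E.~H. Moore.
Extending graph colorings.
\emph{J. Combin. Theory Ser. B}, 77:83--95, 1999.

\bibitem{BBFHMP}
V.~Bartier, N.~Bousquet, C.~Feghali, M.~Heinrich, B.~Moore, and T.~Pierron.
Recoloring planar graphs of girth at least five.
\emph{SIAM J. Discrete Math.}, 37, 2023. arXiv:2112.00631.

\bibitem{BBH}
V.~Bartier, N.~Bousquet, and M.~Heinrich.
Recoloring graphs of treewidth 2.
\emph{Discrete Math.}, 344, 2021.

\bibitem{BJLPP}
M.~Bonamy, M.~Johnson, I.~Lignos, V.~Patel, and D.~Paulusma.
Reconfiguration graphs for vertex colourings of chordal and chordal bipartite graphs.
\emph{J. Comb. Optim.}, 27:132--143, 2014.

\bibitem{BB}
N.~Bousquet and V.~Bartier.
Linear transformations between colorings in chordal graphs.
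In \emph{ESA 2019}, LIPIcs 144, 24:1--24:15, 2019. arXiv:1907.01863.

\bibitem{BH}
N.~Bousquet and M.~Heinrich.
A polynomial version of Cereceda's conjecture.
\emph{J. Combin. Theory Ser. B}, 155:1--16, 2022.

\bibitem{BP}
N.~Bousquet and G.~Perarnau.
Fast recoloring of sparse graphs.
\emph{European J. Combin.}, 52:1--11, 2016.

\bibitem{Cereceda}
L.~Cereceda.
\emph{Mixing Graph Colourings}.
PhD thesis, London School of Economics, 2007.

\bibitem{CHJ}
L.~Cereceda, J.~van den Heuvel, and M.~Johnson.
Connectedness of the graph of vertex-colourings.
\emph{Discrete Math.}, 308:913--919, 2008.

\bibitem{DMW}
V.~Dujmovi\'c, P.~Morin, and D.~R. Wood.
Layout of graphs with bounded tree-width.
\emph{SIAM J. Comput.}, 34:553--579, 2005.

\bibitem{Dyer}
M.~Dyer, A.~D. Flaxman, A.~M. Frieze, and E.~Vigoda.
Randomly coloring sparse random graphs with fewer colors than the maximum degree.
\emph{Random Structures Algorithms}, 29:450--465, 2006.

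\bibitem{Feghali}
C.~Feghali.
Paths between colourings of graphs with bounded tree-width.
\emph{Inform. Process. Lett.}, 144, 2019.

\bibitem{FeghaliMad}
C.~Feghali.
Reconfiguring colorings of graphs with bounded maximum average degree.
\emph{J. Combin. Theory Ser. B}, 147, 2021. arXiv:1904.12698.

\bibitem{Heuvel}
J.~van den Heuvel.
The complexity of change.
In \emph{Surveys in Combinatorics 2013}, London Math. Soc. Lecture Note Ser. 409, 2013.

\bibitem{Nishimura}
N.~Nishimura.
Introduction to reconfiguration.
\emph{Algorithms}, 11(4):52, 2018.

\bibitem{WL}
Y.~Wang and M.~Lu.
Linear recoloring diameter of degenerate chordal graphs and bounded treewidth graphs.
arXiv:2509.15456, 2025.

\bibitem{ZL}
R.~Zheng and J.~Lu.
The diameter of recoloring graphs under a maximum average degree bound.
arXiv:2609.32688, 2026.

\end{thebibliography}
\end{document}
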